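# Sharp Lévy-index thresholds for one-dimensional solitons of the fractional Schrödinger equation with a nonlinear lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability thresholds are derived rigorously for narrow solitons of the fractional Schrödinger equation with the Kerr lattice $g_0\cos^2x$. Let $\alpha$ be the Lévy index and $b$ the propagation constant. The fundamental soliton changes stability at $\alpha=1-(C_{\rm f}+o(1))/b^2$, with $C_{\rm f}>0$. The lattice alone therefore sustains orbitally stable solitons at the collapse point $\alpha=1$ and below it. Multipole solitons exist on any finite set of lattice sites. Their threshold lies on the other side of the collapse point, at $\alpha=1+(C_{\rm m}\sqrt\kappa+o(1))/b$, where $\kappa$ is the top eigenvalue of an explicit matrix determined by the sites. Just below this threshold the instability is oscillatory. Both constants are expressed through the half-wave ground state.

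## I. Introduction

Whether a modulation of the nonlinearity can protect a soliton against collapse is a long-standing question in optics and in Bose–Einstein condensates [1]. With ordinary diffraction, a smooth modulation does this poorly. At the critical nonlinearity its leading effect on the power of a narrow soliton cancels, and stability depends on higher-order terms [2–4]. Numerically, a sinusoidal quintic lattice leaves only a thin stable stripe [5].

Fractional diffraction [6,7] brings collapse within reach of the one-dimensional Kerr medium. In a uniform medium the soliton is stable for $\alpha>1$ and unstable for $\alpha<1$; see the recent study [8]. At $\alpha=1$ there are collapsing solutions with exactly the soliton power [9], and Li constructed such solutions with an inhomogeneous Kerr coefficient [10]. Stable states at or beyond this point have been obtained by adding a linear trap [11] or a point interaction [12].

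Zeng and Zeng [13] introduced the fractional model with a purely nonlinear lattice. For $1<\alpha\le2$ they computed fundamental, dipole and tripole solitons. They concluded that stability requires $\alpha$ to exceed a threshold in that range, and observed that the stable region shrinks as peaks are added. To my knowledge, no formula or proof for these thresholds is available.

This paper determines them as $b\to\infty$:
$$
\alpha_{\rm fundamental}=1-\frac{C_{\rm f}+o(1)}{b^2},\qquad
\alpha_{\rm multipole}=1+\frac{C_{\rm m}\sqrt\kappa+o(1)}{b}.
$$
The precise statements are Theorems 1 and 2. In particular, orbitally stable fundamental solitons exist for every $\alpha\in(\alpha_*,2)$, for some $\alpha_*<1$. Linearly stable multipoles of every order exist for every $\alpha\in(1,2)$.

The construction uses the reduction of Floer and Weinstein [14], adapted to fractional equations in [15]. The stability analysis uses the slope criterion [16–18], Krein-signature counting [19] and a Krein-matrix reduction [20]. That opposite signs favour stability is familiar from discrete lattices [21]. The new ingredient is a spectral analysis that remains uniform through $\alpha=1$, where the width and phase oscillations of the peaks interact.

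## II. Fractional model and analytical methods

The model of [13] is
$$
iE_z=\tfrac12(-\partial_x^2)^{\alpha/2}E-g_0\cos^2(x)|E|^2E,\qquad g_0>0. \tag{1}
$$
Put $\varepsilon=(2b)^{-1/\alpha}$, $y=x/\varepsilon$ and $E=\sqrt{b/g_0}\,u(y)e^{ibz}$, with $u$ real. Then
$$
Au=gu^3,\qquad A=(-\partial_y^2)^{\alpha/2}+1,\qquad g(y)=\cos^2(\varepsilon y). \tag{2}
$$
Set $V=gu^2$, $L_-=A-V$ and $L_+=A-3V$. Perturbations proportional to $e^{\lambda bz}$, with $\lambda\ne0$, correspond to solutions of
$$
L_+p=q,\qquad L_-q=\nu p,\qquad \nu=-\lambda^2 . \tag{3}
$$
The essential spectrum in $\lambda$ is imaginary. The soliton is *linearly stable* if (3) has no eigenvalue $\nu\notin[0,\infty)$, and *linearly unstable* otherwise.

It is *orbitally stable* if every solution of (1) that is continuous in $H^{\alpha/2}$, conserves power and energy, and starts sufficiently close to the soliton stays close to it, up to a phase, for as long as it exists.

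Fix a compact interval $I\subset(\frac12,2)$ with $1$ in its interior. All estimates refer to $b\to\infty$ and are uniform in $\alpha\in I$. It therefore suffices to check them along sequences on which $\alpha$ converges. Write $\langle f,h\rangle=\int fh$, let $\|\cdot\|$ be the $L^2$ norm, and put
$$
\delta=\alpha-1,\qquad \rho=\varepsilon^2+\varepsilon^{1+\alpha}.
$$
Then $\rho^2=o(\varepsilon^2)$ and $\rho^2=o(\varepsilon^{1+\alpha})$. The definition of $\varepsilon$ also gives
$$
2b\varepsilon\to1\ \text{ if }|\delta|\le b^{-1/2},\qquad
\frac{\varepsilon^2}{|\delta|}+\frac{\varepsilon^{1+\alpha}}{\delta^2}\to0\ \text{ if }|\delta|>b^{-1/2}. \tag{4}
$$

**The uniform medium.** I use the following results of [22,23]. Up to translation, $AQ=Q^3$ has a unique positive $H^{\alpha/2}$ solution for which $L_+^0=A-3Q^2$ has exactly one negative eigenvalue. It can be taken even, it lies in every $H^k$, and $\ker L_+^0=\operatorname{span}Q'$. By the Perron–Frobenius theorem, $L_-^0=A-Q^2$ is nonnegative with kernel $\operatorname{span}Q$.

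The map $\alpha\mapsto Q\in H^1$ is continuous. Indeed, the implicit function theorem continues $Q=A^{-1}Q^3$ locally in $\alpha$ among even functions. The zero eigenvalues of $L^0_\pm$ persist by symmetry, so the numbers of negative eigenvalues do not change. The continued solution is therefore positive, and uniqueness identifies it with $Q$.

Consequently there is $\gamma\in(0,\frac12)$ such that $L^0_\pm$ have no nonzero spectrum in $[-2\gamma,2\gamma]$ for $\alpha\in I$. Let $S^0_\pm$ be their inverses on the orthogonal complements of their kernels, extended by zero. Scaling gives
$$
L_+^0T=-Q,\qquad T=\tfrac12Q+\tfrac1\alpha yQ'.
$$
Define
$$
\eta=\langle Q,T\rangle=\frac{\delta}{2\alpha}\|Q\|^2,\quad
a=\langle T,S_-^0T\rangle,\quad
\beta=\langle Q',S^0_-Q'\rangle,\quad m=\int Q^3 . \tag{5}
$$
The numbers $a,\beta,m$ are positive and continuous in $\alpha$.

Rotating the Fourier contour shows that the kernel of $A^{-1}$ is
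$$
G(y)=\frac{\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{t^\alpha e^{-t|y|}\,dt}{|1+e^{i\pi\alpha/2}t^\alpha|^2}.
$$
Thus $G>0$, $\int G=1$, and
$$
G+|yG'|\le C|y|^{-1-\alpha},\qquad
\lim_{|y|\to\infty}|y|^{1+\alpha}G=c_\alpha:=\frac{\Gamma(1+\alpha)\sin(\pi\alpha/2)}{\pi}. \tag{6}
$$
Two decay estimates follow.

**(D1)** Let $W=\sum_{j=1}^N(1+|y-y_j|)^{-1-\alpha}$. Suppose a bounded $v$ solves $v=A^{-1}(\mathcal Vv+f)$, where $|f|\le CW$, and $\mathcal V$ is bounded and sufficiently small outside intervals of fixed length around the $y_j$. Then $|v|\le CW$.

To see this, note that $A^{-1}W\le CW$ by (6). Absorb the inner part of $\mathcal Vv$ into $f$. The remaining operator is a contraction on both $L^\infty$ and $WL^\infty$.

**(D2)** If $|f|+|f'|\le C(1+|y|)^{-3-3\alpha}$, then
$$
|A^{-1}f|\le C(1+|y|)^{-1-\alpha},\qquad |(A^{-1}f)'|\le C(1+|y|)^{-2-\alpha}.
$$
For the second bound, split $\int G(y-s)f'(s)\,ds$ at $|s|=|y|/2$ and integrate by parts in the inner region.

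Applying (D1) to $Q$ and $Q'$, and then (D2) to $Q^3$, gives
$$
Q+(1+|y|)|Q'|\le C(1+|y|)^{-1-\alpha}. \tag{7}
$$

**Stationary states.** Fix integers $n_1<\dots<n_N$, on which the constants below may depend. Put $y_j=\pi n_j/\varepsilon$ and $\sigma_j=(-1)^{j-1}$. For $|\xi_j|\le1$, write $Q_j=Q(\cdot-y_j-\xi_j)$, and define $T_j$ in the same way.

Cut the line at the zeros $y_j+\pi/(2\varepsilon)$ of $g$, for $j<N$. This gives intervals $\Omega_j\ni y_j$. On $\Omega_j$, for $k\neq j$, one has $|y-y_k|\ge\pi/(2\varepsilon)$ and $|y-y_j|\le C|y-y_k|$.

**Lemma 1.** *Let $\mathcal V\geq0$ vanish at infinity, with $\sqrt{\mathcal V}=\sum Q_j+o(1)$ in $L^\infty$. For large $b$, each of $A-\mathcal V$ and $A-3\mathcal V$ has exactly $N$ eigenvalues in $[-\gamma,\gamma]$. Below $-\gamma$ the first has none and the second has $N$.*

*Proof.* Let $k\in\{1,3\}$ and $e=\pm\gamma$. By the Birman–Schwinger principle, the eigenvalues of $A-k\mathcal V$ below $e$ are counted by the eigenvalues above $1$ of
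$$
k\sqrt{\mathcal V}(A-e)^{-1}\sqrt{\mathcal V}=k\sum_{i,j}Q_i(A-e)^{-1}Q_j+o(1).
$$
The operator $Q(A-e)^{-1/2}$ is compact, and long translations tend weakly to zero. Hence the terms with $i\ne j$ tend to zero in norm, and the diagonal terms act on asymptotically orthogonal subspaces. The nonzero limiting eigenvalues are those of $kQ(A-e)^{-1}Q$, each repeated $N$ times. None of them equals $1$. ∎

**Proposition 1.** *For large $b$ and all $\alpha\in I$, Eq. (2) has a real solution*
$$
u=\sum_j\sigma_jQ_j+\phi,\qquad \xi_j=o(1),\qquad \|\phi\|_{H^1}=O(\rho). \tag{8}
$$
*For $N=1$ and $n_1=0$ it can be taken even, with $\xi_1=0$.*

*Proof.* Put $U=\sum\sigma_jQ_j$, $L_U=A-3gU^2$ and $\mathcal E=gU^3-\sum\sigma_jQ_j^3$. Equation (2) becomes
$$
L_U\phi=\mathcal E+g(3U\phi^2+\phi^3). \tag{9}
$$
We have $1-g\le\varepsilon^2(y-y_j)^2$ and $|g'|\le2\varepsilon^2|y-y_j|$. Together with (7), these give $\|\mathcal E\|_{H^1}+\|L_UQ_j'\|=O(\rho)$.

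By Lemma 1, the spectral subspace of $L_U$ for $[-\gamma,\gamma]$ is $o(1)$-close to $\operatorname{span}\{Q_j'\}$. The compression of $L_U$ to $\{Q_j'\}^\perp$ therefore has a uniformly bounded inverse on $L^2$. The inverse is also bounded on $H^1$, by two applications of the gain of $\alpha>\frac12$ derivatives under $A^{-1}$. The contraction principle now solves the projection of (9) onto $\{Q_j'\}^\perp$. The solution $\phi\perp Q_j'$ is locally unique, continuous in $\xi$, and $O(\rho)$ in $H^1$.

The remaining $N$ equations have the form $\sigma_j\langle\mathcal E,Q_j'\rangle+O(\rho^2)=0$. Their main term is
$$
\int(g-1)Q_j^3Q_j'=\frac\varepsilon4\sin(2\varepsilon\xi_j)\int\cos(2\varepsilon y)Q^4 .
$$
All other terms are $O(\varepsilon^{2+\alpha})$. Outside $\Omega_j$ this follows from (7). On $\Omega_j$, terms with two factors from other peaks are $O(\varepsilon^{2+2\alpha})$. Terms with one such factor are handled by
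$$
3\int_{\Omega_j} gQ_kQ_j^2Q_j'=-\int_{\Omega_j}(gQ_k)'Q_j^3.
$$
After division by $\frac12\varepsilon^2\int Q^4$, the equations read $\xi_j+o(1)=0$. Brouwer's theorem gives a solution. For $N=1$ and $n_1=\xi_1=0$, the function $\phi$ is even and the remaining equation holds by parity. ∎

The even solution with $N=1$ is the *fundamental soliton*. A solution (8) with $N\ge2$ is a *multipole*. The analysis of multipoles uses only (2) and (8), so it applies to every such solution.

**Small eigenvalues.** Let $\Pi_\pm$ be the spectral projections of $L_\pm$ for $[-\gamma,\gamma]$. They have rank $N$ by Lemma 1. Let $S_\pm$ be the inverse of $L_\pm$ on $\ker\Pi_\pm$, extended by zero, so that $\|S_\pm\|\le1/\gamma$. Define
$$
J=c_\alpha m^2\Big(\frac\varepsilon\pi\Big)^{1+\alpha},\qquad
\Lambda_{ij}(\alpha)=\frac{(-1)^{i+j}}{|n_i-n_j|^{1+\alpha}}\ \ (i\ne j),\qquad
\Lambda_{ii}=-\sum_{j\ne i}\Lambda_{ij}. \tag{10}
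$$

**Proposition 2.** *The ranges of $\Pi_-$ and $\Pi_+$ have bases $e_j=\sigma_jQ_j+O(\rho)$ and $d_j=\sigma_jQ_j'+O(\rho)$, with errors in $L^2$ and with $\sum e_j=u$. The matrices $M_-=(\langle e_i,L_-e_j\rangle)$ and $M_+=(\langle d_i,L_+d_j\rangle)$ satisfy*
$$
M_-=-J\big(\Lambda(\alpha)+o(1)\big),\qquad
M_+=\tfrac12\varepsilon^2\Big(\int Q^4\Big)\big(\mathrm{Id}+o(1)\big). \tag{11}
$$
*In particular, $L_+$ is invertible and has exactly $N$ negative eigenvalues.*

*Proof.* By (D1), $|u|+|u'|\le CW$. Put $f_j=\mathbf 1_{\Omega_j}gu^3$ and $w_j=A^{-1}f_j$, so that $u=\sum w_j$. Since $g$ vanishes at the cuts, $f_j$ has no jumps, and (D2) applies around $y_j$. Outside $\Omega_j$ this gives
$$
w_j=O(\varepsilon^{1+\alpha}),\qquad w_j'=O(\varepsilon^{2+\alpha}). \tag{12}
$$
Also $\|f_j-\sigma_jQ_j^3\|_{H^1}=O(\rho)$, and hence $\|w_j-\sigma_jQ_j\|_{H^1}=O(\rho)$.

The function $L_-w_j$ equals $V\sum_{k\ne j}w_k$ on $\Omega_j$, and $-Vw_j$ elsewhere. Its norm is therefore $O(\varepsilon^{1+\alpha})$. For $i\ne j$,
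$$
\langle w_i,L_-w_j\rangle=-\langle f_i,w_j\rangle+O(\varepsilon^{2+2\alpha})=-J(\Lambda_{ij}+o(1)).
$$
The last step is dominated convergence. Indeed, $\varepsilon^{-1-\alpha}w_j$ is bounded on $\Omega_i$. By (6), at bounded distance from $y_i$ it equals $\sigma_jmc_\alpha(\pi|n_i-n_j|)^{-1-\alpha}+o(1)$. The diagonal entries follow from $L_-u=0$.

Similarly, (12) gives, in $L^2$,
$$
L_+w_j'=f_j'-3Vw_j'=\mathbf 1_{\Omega_j}g'u^3+O(\varepsilon^{2+\alpha}).
$$
Thus $\|L_+w_j'\|=O(\varepsilon^2)$. Since $g'$ vanishes at the cuts,
$$
\langle w_i',L_+w_j'\rangle=-\frac{\delta_{ij}}4\int_{\Omega_j}g''u^4+O(\varepsilon^{2+\alpha})
=\frac{\delta_{ij}\varepsilon^2}{2}\int Q^4+o(\varepsilon^2).
$$
Finally, take $e_j=\Pi_-w_j$ and $d_j=\Pi_+w_j'$. Because $1-\Pi_\pm=S_\pm L_\pm$, projection changes the vectors by $O(\rho)$ and the matrix entries by $O(\rho^2)$. ∎

## III. Analytical results

### A. Fundamental solitons

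Define
$$
C_{\rm f}=\left.\frac{\int y^2Q^4}{4\int Q^2}\right|_{\alpha=1}>0 .
$$

**Theorem 1.** *For each $\theta>0$ there is $b_0$ such that, for $b\ge b_0$ and $\alpha\in I$, the fundamental soliton is positive and*

*(a) orbitally stable if $\alpha\ge1-(C_{\rm f}-\theta)/b^2$;*

*(b) linearly unstable, with a real growth rate, if $\alpha\le1-(C_{\rm f}+\theta)/b^2$.*

*Proof.* By Lemma 1, zero is the lowest eigenvalue of $L_-$ and is simple. Hence $u>0$ and $L_-\ge0$. By Proposition 2, $L_+$ is invertible with one negative eigenvalue.

Under these conditions the slope criterion [16–19] applies. It gives orbital stability if $\langle u,L_+^{-1}u\rangle<0$, and an eigenvalue $\lambda>0$ if $\langle u,L_+^{-1}u\rangle>0$. The energy is a smooth functional on $H^{\alpha/2}$, as the criterion requires, because $\alpha>\frac12$.

Let $T_u=\frac12u+\frac1\alpha yu'$, which lies in $L^2$ by (D2). The function $s^{1/2}u(s^{1/\alpha}y)$ solves (2) with $A$ replaced by $A+s-1$ and $g$ by $g(s^{1/\alpha}y)$. Differentiating at $s=1$ gives
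$$
L_+T_u=-u+\tfrac1\alpha\,yg'u^3 .
$$
Pairing with $L_+^{-1}u$ yields the exact identity
$$
\langle u,L_+^{-1}u\rangle=-\frac{\delta}{2\alpha}\|u\|^2+\frac1\alpha\langle yg'u^3,L_+^{-1}u\rangle. \tag{13}
$$
The range of $\Pi_+$ consists of odd functions, so $L_+^{-1}$ is uniformly bounded on even functions. Since $L_+T=-u+o(1)$, it follows that $L_+^{-1}u=-T+o(1)$ in $L^2$.

Dominated convergence gives $\varepsilon^{-2}yg'u^3=-2y^2Q^3+o(1)$ in $L^2$. An integration by parts gives $\langle y^2Q^3,T\rangle=(\frac12-\frac3{4\alpha})\int y^2Q^4$. Therefore
$$
D:=-2\alpha\langle u,L_+^{-1}u\rangle
=\delta\|u\|^2+\varepsilon^2\left[\Big(\frac3\alpha-2\Big)\int y^2Q^4+o(1)\right]. \tag{14}
$$
Consider any sequence with $b\to\infty$ and $b^2\delta\to t\in[-\infty,\infty]$. If $t$ is finite, (4) gives $b^2D\to(t+C_{\rm f})\|Q\|^2_{\alpha=1}$. If $t$ is infinite, (4) gives $\varepsilon^2=o(|\delta|)$, so $D$ eventually has the sign of $t$. Both assertions follow. ∎

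Taking $\theta=C_{\rm f}/2$ and fixing one large $b$ produces orbitally stable solitons on a whole interval of indices below $1$. As $\alpha\uparrow1$, the stable range of large $b$ ends at
$$
b=(1+o(1))\sqrt{C_{\rm f}/(1-\alpha)}.
$$
For each fixed $\alpha\in[1,2)$, the stable range is unbounded. The loss of stability with growing $b$ reported in [13] at $\alpha=1.15$ therefore cannot persist at large $b$ on this family.

### B. Multipole solutions: dipole, tripole and higher-order solitons

Let $N\ge2$, and let $\kappa$ be the largest eigenvalue of $\Lambda(1)$. With $a$ and $m$ from (5), define
$$
C_{\rm m}=\left.\frac{2m\sqrt a}{\pi^{3/2}\|Q\|^2}\right|_{\alpha=1}>0 .
$$

**Theorem 2.** *Fix the sites $n_1<\dots<n_N$ and $\theta\in(0,1)$. There is $b_0$ such that, for $b\ge b_0$ and $\alpha\in I$, the following hold.*

*(a) The multipole is linearly unstable if $b(\alpha-1)\le C_{\rm m}\sqrt\kappa-\theta$. If $b|\alpha-1|\le C_{\rm m}\sqrt\kappa-\theta$, it has a quartet of eigenvalues $\lambda$ that are neither real nor imaginary.*

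*(b) It is linearly stable if $b(\alpha-1)\ge C_{\rm m}\sqrt\kappa+\theta$ and*
$$
\left|(\alpha-1)\frac{\ln b}{\ln\ln b}-1\right|\ge\theta. \tag{15}
$$

Condition (15) removes a shrinking band in which the phase oscillations can resonate with the oscillations of the peak positions. It holds automatically near the threshold. It also holds for each fixed $\alpha>1$ once $b$ is large.

The proof needs the sign of $\Lambda$. This is not evident, because the algebraic tails couple all the peaks, including those of equal sign.

**Lemma 2.** *For $\alpha\ge1$, the matrix $\Lambda(\alpha)$ is positive semidefinite, and its kernel consists of the constant vectors. For every $\alpha\in I$ it has a positive eigenvalue.*

*Proof.* Each diagonal entry is a sum of at most two alternating series with decreasing terms and positive first term. The trace is therefore positive, which proves the last claim.

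For real $x_1<\dots<x_N$, put
$$
F_r(c)=-\sum_{i<j}\sigma_i\sigma_j\frac{(c_i-c_j)^2}{(x_j-x_i)^r}.
$$
When $x_j=n_j$, we have $c^T\Lambda(\alpha)c=F_{1+\alpha}(c)$.

First let $r=2$. Form the matrix $H_{ij}=1/(x_i-x_j)$, with $i$ odd and $j$ even. If $N$ is odd, append a column of ones. Cauchy's determinant formula gives $|\det H|=\prod_{i<j}(x_j-x_i)^{\sigma_i\sigma_j}$. Hence
$$
F_2(c)=\frac{d^2}{dt^2}\ln|\det H(x+tc)|\,\Big|_{t=0}.
$$
The rational function
$$
R(w)=\frac{\prod_{j\ \rm even}(w-x_j)}{\prod_{i\ \rm odd}(w-x_i)}=R(\infty)+\sum_{i\ \rm odd}\frac{\mu_i}{w-x_i}
$$
has residues $\mu_i$ of the common sign $(-1)^{N-1}$. It vanishes at $x_j$ for even $j$, and at infinity if $N$ is odd. Subtracting its values at two of these zeros shows that the columns of $H$ are orthogonal with weights $|\mu_i|$.

There are thus fixed invertible diagonal matrices $D_1,D_2$ such that $Z(t)=D_1H(x+tc)D_2$ is orthogonal at $t=0$. At that point
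$$
Z'_{ij}=-Z_{ij}k_{ij},\qquad Z''_{ij}=2Z_{ij}k_{ij}^2,\qquad k_{ij}=\frac{c_i-c_j}{x_i-x_j},
$$
with $k_{ij}=0$ in the appended column. Therefore
$$
F_2(c)=\operatorname{tr}(Z^TZ'')-\operatorname{tr}\big[(Z^TZ')^2\big]\ge2\|Z'\|_{\rm HS}^2-\|Z'\|_{\rm HS}^2 .
$$
This is positive unless $c$ is constant.

For $r=2+\delta>2$, use
$$
(x_j-x_i)^{-\delta}=\delta(1+\delta)\iint_{s<x_i,\ t>x_j}(t-s)^{-2-\delta}\,ds\,dt .
$$
This writes $F_r$ as a positive superposition of the forms $F_2$ of the points lying in $(s,t)$. Those points are consecutive, so their signs still alternate and each form is nonnegative. The intervals containing all the points give strict positivity for nonconstant $c$. ∎

*Proof of Theorem 2.*

**Step 1: reduction to an $N\times N$ matrix.** Let $|\nu|\le\gamma^2/2$. Write $\Pi_+p=d=\sum v_jd_j$ and $\Pi_-q=e=\sum c_je_j$. The components of (3) in $\ker\Pi_\pm$ are $p=d+S_+q$ and $q=e+\nu S_-p$. Their solution is
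$$
p=(1-\nu S_+S_-)^{-1}(d+S_+e),\qquad q=(1-\nu S_-S_+)^{-1}(e+\nu S_-d).
$$
The remaining components are
$$
(M_+-\nu B_+)v=Xc,\qquad (M_--\nu B_-)c=\nu X^Tv,
$$
where
$$
\begin{aligned}
(B_+)_{ij}&=\langle d_i,(1-\nu S_-S_+)^{-1}S_-d_j\rangle,\\
(B_-)_{ij}&=\langle e_i,(1-\nu S_+S_-)^{-1}S_+e_j\rangle,\\
X_{ij}&=\langle d_i,(1-\nu S_-S_+)^{-1}e_j\rangle .
\end{aligned}
$$
Wherever $M_+-\nu B_+$ is invertible, the eigenvectors of (3) correspond to the kernel of the analytic symmetric matrix
$$
K(\nu)=M_--\nu B_--\nu X^T(M_+-\nu B_+)^{-1}X. \tag{16}
$$

For real $\nu$ and $c$, take $v=(M_+-\nu B_+)^{-1}Xc$. Then $p=L_+^{-1}q$, the vector $(L_--\nu L_+^{-1})q$ lies in the range of $\Pi_-$, and
$$
c^TKc=\langle q,(L_--\nu L_+^{-1})q\rangle.
$$
Since $\Pi_-\partial_\nu q=0$, differentiation gives
$$
c^TK'(\nu)c=-\langle q,L_+^{-1}q\rangle. \tag{17}
$$

**Step 2: the coefficients.** For $f\in L^2$, write $f^{(j)}=f(\cdot-y_j-\xi_j)$. Uniformly for $f$ in compact sets,
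$$
S_\pm f^{(j)}=(S^0_\pm f)^{(j)}+o(1). \tag{18}
$$
For $f\in\ker L^0_\pm$, this follows from Proposition 2. For $f\perp\ker L_\pm^0$, put $k=S^0_\pm f$. Then $L_\pm k^{(j)}=f^{(j)}+o(1)$, because $V-Q_j^2$ is bounded and tends to zero uniformly on $\Omega_j$. Also $\Pi_\pm k^{(j)}=o(1)$. Applying $S_\pm$ proves (18).

Apply (18) term by term to the Neumann series. Uniformly on $|\nu|\le\gamma^2/2$, each of $B_+$, $B_-$ and $X$ differs by $o(1)$ from the identity matrix times the corresponding scalar for the uniform medium. These scalars are $\beta+O(\nu)$, $-\eta+a\nu+O(\nu^2)$ and, by parity, $0$.

At $\nu=0$ a rate is needed. Proposition 2 and (7) give $X(0)=O(\rho)$ and $\Pi_+T_j=O(\rho)$. Moreover,
$$
L_+T_j=-Q_j+3(Q_j^2-V)T_j=-Q_j+O(\rho).
$$
Thus $S_+Q_j=-T_j+O(\rho)$, and $B_-(0)=-\eta\,\mathrm{Id}+O(\rho)$. Cauchy's estimate for the $o(1)$ differences now gives, as $\nu\to0$ and $b\to\infty$,
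$$
B_+=\beta\,\mathrm{Id}+o(1),\quad
B_-=(-\eta+a\nu)\mathrm{Id}+O(\rho)+o(|\nu|),\quad
X=O(\rho)+o(|\nu|). \tag{19}
$$

**Step 3: the limiting equation.** If the theorem failed, it would fail along a sequence with $b\to\infty$. Put
$$
\tau=\frac{J}{|\eta|+\sqrt J}\le\sqrt J .
$$
Pass to a subsequence on which
$$
\alpha\to\alpha_0,\qquad b\delta\to t\in[-\infty,\infty],\qquad \eta\tau/J\to\eta_0,\qquad a\tau^2/J\to a_0 .
$$

If $t=\pm\infty$, then $J/\eta^2\to0$ by (4). In that case $\eta_0=\pm1$ and $a_0=0$.

If $t$ is finite, then $\alpha_0=1$, $b^2J\to m^2/(4\pi^3)$ and $b\eta\to t\|Q\|^2/2$. Hence $a_0>0$, $\eta_0$ has the sign of $t$, and
$$
\frac{\eta_0^2}{4a_0}=\frac{t^2}{C_{\rm m}^2}. \tag{20}
$$

Set $\nu=\tau\zeta$. By (11) and (19), the matrix $\nu(M_+-\nu B_+)^{-1}=(M_+/\nu-B_+)^{-1}$ exists and is bounded in each of two situations:

1. On compact subsets of $\operatorname{Re}\zeta<0$. There the Hermitian part of $M_+/\nu-B_+$ is at most $-\beta/2$.
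2. On compact subsets of $\zeta\ne0$, provided that $\varepsilon^2/\tau$ tends to $0$ or to $\infty$.

In either situation the last term of (16) is $O(\rho^2)+o(\tau^2)=o(J)$. Also $\rho\tau=o(J)$. Therefore
$$
J^{-1}K(\tau\zeta)\longrightarrow h(\zeta)\,\mathrm{Id}-\Lambda(\alpha_0),\qquad h(\zeta)=\eta_0\zeta-a_0\zeta^2. \tag{21}
$$
The convergence is locally uniform, so the derivatives converge too. Let $\kappa_0>0$ be the top eigenvalue of $\Lambda(\alpha_0)$.

**Step 4: instability.** In case (a), $t<C_{\rm m}\sqrt\kappa$.

If $t=-\infty$, the equation $h(\zeta)=\kappa_0$ has the root $-\kappa_0$, and situation 1 applies.

If $t$ is finite, then $\tau$ is of order $\varepsilon$, and situation 2 applies. By (20), the roots of
$$
a_0\zeta^2-\eta_0\zeta+\kappa=0 \tag{22}
$$
are nonreal for $|t|<C_{\rm m}\sqrt\kappa$, and negative for $t\le-C_{\rm m}\sqrt\kappa$.

In each case Hurwitz's theorem gives a zero of $\det K$ outside $[0,\infty)$. This zero is nonreal when the limiting root is nonreal. This proves (a).

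**Step 5: stability.** In case (b), $t>C_{\rm m}\sqrt\kappa$. Thus $\eta_0>0$, $\eta_0^2>4a_0\kappa_0$, and $\eta/\sqrt J$ is bounded away from zero.

The ratio $\varepsilon^2/\tau$ is then comparable to $\delta(2b)^{\delta/\alpha}$, which increases with $\delta$. This expression tends to $0$ at $\delta=(1-\theta)\ln\ln b/\ln b$, and to $\infty$ at $\delta=(1+\theta)\ln\ln b/\ln b$. By (15), situation 2 holds along a further subsequence.

Choose $0<\zeta_1<\zeta_2$ such that $h'>0$ on $[0,\zeta_2]$, $h(\zeta_2)>\kappa_0$, and $h(\zeta_1)$ is below every positive eigenvalue of $\Lambda(\alpha_0)$. By Lemma 2 and (21), for large $b$:

- $K(\tau\zeta_1)$ has $N-1$ negative eigenvalues and one positive eigenvalue;
- $K(\tau\zeta_2)$ is positive definite;
- $K'$ is positive definite between these two points.

The kernels of $K$ on this interval therefore have total dimension $N-1$. They give solutions of $L_-q=\nu L_+^{-1}q$ with $\nu>0$. Let $\mathcal N$ be their span.

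Eigenvectors with different $\nu$ are orthogonal for the quadratic forms of both $L_-$ and $L_+^{-1}$. Together with (17), this shows that both forms are negative definite on $\mathcal N$, and that $\dim\mathcal N=N-1$.

The function $u=\sum e_j$ is an eigenvector with $\nu=0$, so it is orthogonal to $\mathcal N$ for both forms. Splitting $u$ with $\Pi_+$ and using (11) and (19) gives
$$
\langle u,L_+^{-1}u\rangle=-N\eta+O(\rho)+O(\rho^2/\varepsilon^2)<0 .
$$
Here $\alpha>1$, so the errors are $O(\varepsilon^2)=o(\sqrt J)=o(\eta)$.

By Lemmas 1 and 2 and Proposition 2, $L_-$ has exactly $N-1$ negative directions and $L_+^{-1}$ has exactly $N$. Hence $\mathcal N$ is a maximal negative subspace for $L_-$, and $\mathcal N\oplus\operatorname{span}u$ is one for $L_+^{-1}$.

Suppose now that $L_-q=\nu L_+^{-1}q$, with $q\neq0$ and $\nu\notin[0,\infty)$. Then $q$ is orthogonal to $\mathcal N$ and to $u$ for both forms. Maximality gives
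$$
\langle\bar q,L_-q\rangle\ge0,\qquad\langle\bar q,L_+^{-1}q\rangle>0 .
$$
The second inequality is strict because that form is nondegenerate. But $\nu$ is the quotient of these two numbers, a contradiction. This proves (b). ∎

Equation (22) describes the mechanism. Above the threshold, its smaller root is a relative-phase oscillation and its larger root is a width oscillation. At the threshold they collide, and below it they form a complex quartet. In particular, at $\alpha=1$ a single narrow peak is orbitally stable, while every sufficiently narrow multipole is unstable.

The dipole of [13] has spacing $2\pi$, for which $\kappa=\frac12$. Its tripole has spacing $\pi$, and then $\Lambda(1)$ has eigenvalues $0,\frac12,3$. Their thresholds therefore satisfy the parameter-free law
$$
\lim_{b\to\infty}\frac{\alpha_{\rm tripole}-1}{\alpha_{\rm dipole}-1}=\sqrt6 .
$$
This agrees with the ordering observed in [13]. The coefficient of $1/b$ nevertheless stays bounded as peaks are added: Gershgorin's theorem gives $\kappa\le2+\pi^2/3$ for every $N$ and every choice of sites.

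## IV. Conclusion

The fractional Kerr lattice has two different stability thresholds for narrow solitons, and they approach the collapse index from opposite sides. The fundamental threshold lies below $1$ by $C_{\rm f}/b^2$ to leading order. A smooth, purely nonlinear lattice thus stabilizes solitons in the critical and slightly supercritical regimes. The multipole threshold lies above $1$ by $C_{\rm m}\sqrt\kappa/b$ and comes from a collision of phase and width modes.

The results are asymptotic and $b_0$ is not explicit, so they do not decide the individual examples computed in [13] at moderate $b$. Stability inside the band excluded by (15), nonlinear stability of the multipoles, and the smallest index that admits a stable soliton remain open.
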